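\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SI}{\mathcal{SI}}
\newcommand{\BI}{\mathcal{BI}}
\newcommand{\ai}{\hat\imath}
\newcommand{\p}[1]{\bigskip\noindent{\bf #1.}}

\title{Classifying links modulo the kernel of the\\ Burau representation at $t=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify links in $S^3$ up to double full twists on five strands. The complete invariant is the first homology of the double branched cover, together with its linking form and one mod $2$ class for each component. The same invariant decides whether two links differ by the insertion of a single braid from the kernel of the Burau representation at $t=-1$. This is an analogue for links of Matveev's theorem on Torelli surgery. We also determine which invariants occur and the least bridge number in each class. In particular, a knot can be untied by these twists exactly when its determinant is $1$.
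\end{abstract}

\section{Introduction}

This paper compares three ways in which two links in $S^3$ can be alike:
\begin{enumerate}\setlength{\itemsep}{0ex}
\item they are related by double full twists on odd numbers of strands;
\item they differ by a braid in $\BI_n$, the kernel of the unreduced Burau representation of the braid group $B_n$ at $t=-1$; and
\item their double branched covers have the same homological invariants.
\end{enumerate}
Brendle--Margalit--Putman \cite{BMP} proved that the twists in (1) generate the group in (2). We show that the invariants in (3) are the only obstruction to either relation.

\p{Double twists}
Links are nonempty, unoriented, and taken up to isotopy in the oriented $3$-sphere. Their components are numbered. Let $D$ be an embedded disk that meets a link $L$ transversely in $k$ interior points and nowhere else. A \emph{double twist on $k$ strands} cuts $L$ along $D$ and inserts two full twists, both positive or both negative. The resulting link inherits a numbering of its components.

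\p{Marked linking groups}
Let $L=K_1\cup\dots\cup K_c$, let $M_L$ be the double cover of $S^3$ branched over $L$, and set $G_L=H_1(M_L;\Z)$. The torsion subgroup of $G_L$ carries the linking form $\lambda_L$, with values in $\Q/\Z$. Each component also gives a homomorphism
\[ \xi_i\colon G_L\to\Z/2, \]
which sends a loop missing the branch set to the mod $2$ linking number of its projection with $K_i$. This is well defined because a meridian of the branch set projects to twice a meridian of $L$. We call $(G_L,\lambda_L,\xi_1,\dots,\xi_c)$ the \emph{marked linking group} of $L$. Isomorphisms are required to preserve the form and each $\xi_i$.

\begin{maintheorem}\label{thm:A}
For links $L$ and $L'$ with $c$ components, the following are equivalent.
\begin{enumerate}\setlength{\itemsep}{0ex}
\item[(a)] The links are related by a sequence of double twists on five strands.
\item[(b)] The links are related by a sequence of double twists on odd numbers of strands.
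\item[(c)] For some $n$, the link $L'$ is obtained from $L$ by replacing $n$ parallel strands in a ball with a single braid from $\BI_n$.
\item[(d)] The marked linking groups of $L$ and $L'$ are isomorphic.
\end{enumerate}
\end{maintheorem}

The number five is optimal. The double twist on three strands is $(\sigma_1\sigma_2)^6$, which is trivial in $B_3/\langle\!\langle\sigma_1^3\rangle\!\rangle\cong\SL_2(\Z/3)$. It is therefore a composition of $3$-moves. On the other hand, D\k{a}bkowski--Przytycki \cite{DP} proved that the closure of $(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$ cannot be reduced to a trivial link by $3$-moves.

The markings are also needed. There are two connected sums of three Hopf links, one whose linking graph is a path and one whose linking graph is a star. They have the same double branched cover. Double twists preserve linking numbers modulo $2$, so these links are inequivalent under every numbering.

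\p{Realization and bridge number}
An \emph{abstract marked linking group} consists of a finitely generated abelian group $G$, a nonsingular symmetric $\Q/\Z$-valued form on its torsion subgroup, and elements $\xi_1,\dots,\xi_c$ that span $\Hom(G,\Z/2)$ subject only to the relation $\xi_1+\dots+\xi_c=0$. We will see in Section~\ref{sec:outline} that the marked linking group of a link has these properties.

\begin{maintheorem}\label{thm:B}
Every abstract marked linking group comes from a link. If $d$ is the least number of generators of $G$, then the least bridge number of such a link is $d+1$.
\end{maintheorem}

Theorems~\ref{thm:A} and~\ref{thm:B} give a bijection between links modulo the five-strand move and isomorphism classes of abstract marked linking groups.

\p{Knots}
For a knot $K$, the marking is zero, and $G_K$ is finite of odd order equal to the determinant of $K$. The two theorems specialize as follows.

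\begin{maintheorem}\label{thm:C}
Two knots are related by double twists on five strands if and only if their double branched covers have isomorphic linking forms. These twists take $K$ to the unknot if and only if $K$ has determinant $1$. They take $K$ to a knot with at most two bridges if and only if $G_K$ is cyclic.
\end{maintheorem}

For example, for odd $p$ the two-bridge knots with fractions $p/q$ and $p/q'$ are equivalent exactly when $qq'$ is a square modulo $p$.

\p{Prior results}
The model for Theorem~\ref{thm:A} is a theorem of Matveev \cite{Matveev}: closed oriented $3$-manifolds are related by Borromean surgeries, or equivalently by Torelli regluings, if and only if they have isomorphic first homology groups and linking forms. When applied to $M_L$ and $M_{L'}$, that theorem gives surgeries that need not respect the covering involutions. The example of the Hopf sums shows that the equivariant problem has more invariants.

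The closest result for knots is due to Naik--Stanford \cite{NS}, who proved that the doubled-delta move generates $S$-equivalence. The study of knots modulo twisting along disks goes back to Fox \cite{Fox}. Birman--Johnson--Putman \cite{BJP} classified symplectic Heegaard splittings, and our Lemma~\ref{lem:lift} is a form of their stable classification.

Two recent papers concern the Burau kernel itself. Luo--Watanabe \cite{LW} proved that $\BI_n$ has finitely generated abelianization for $n\geq7$. Bharathram--Birman--Brendle \cite{BBB} proved that the Burau representation is faithful for $n=4$.

The theorems here are narrower than the generation theorem of \cite{BMP}, on which they depend. They fall short of the larger problems that theorem suggests: we neither find generators for the Burau kernel at generic $t$ nor construct faithful integral representations of the braid groups.

\p{Approach of the paper}
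A bridge sphere for $L$ lifts to a Heegaard surface for $M_L$, and so determines two Lagrangians in a symplectic lattice. We show that each Lagrangian determines its trivial tangle up to the hyperelliptic Torelli group. An isomorphism of linking forms then gives, after stabilization, a symplectic isomorphism matching the Lagrangians.

The difficulty is that this isomorphism need not come from a homeomorphism of bridge spheres. For that, its reduction modulo $2$ must be induced by a bijection of the branch points. We show that if the markings are preserved, then the discrepancy can be removed by integral automorphisms of the pair of Lagrangians.

\section{Outline of paper}\label{sec:outline}

In this section we fix notation and reduce Theorem~\ref{thm:A} to Proposition~\ref{prop:main}.

\p{Background}
Let $S$ be an oriented sphere, let $W\subset S$ be a set of $2g+2$ points with $g\geq1$, and let $\Sigma\to S$ be the double cover branched over $W$. Set $H=H_1(\Sigma;\Z)$, with intersection form $\ai$. A bar denotes reduction modulo $2$, and $\langle\,\cdot\,,\cdot\,\rangle$ denotes the form on $\overline H$. The reduction map $\Sp(H)\to\Sp(\overline H)$ is surjective, and we write $\Sp(H)[2]$ for its kernel.

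Every orientation-preserving homeomorphism of $(S,W)$ lifts to $\Sigma$. The lifts represent the elements of the hyperelliptic mapping class group $\SMod_g$. For $g\geq2$, a theorem of Birman--Hilden \cite{BH} says that descending to $S$ gives a well-defined homomorphism $\SMod_g\to\Mod(S,W)$. We call a lift \emph{pure} if it fixes every branch point. The hyperelliptic Torelli group $\SI_g$ is the kernel of $\SMod_g\to\Sp(H)$.

We use three known results.
\begin{enumerate}
\item[(B1)] The group $\overline H$ is naturally the group of even subsets of $W$ under symmetric difference, with each subset identified with its complement. The preimage of an arc joining two points of $W$ corresponds to its pair of endpoints, and $\langle X,Y\rangle=|X\cap Y|$ modulo $2$. See \cite{Arnold,Mumford}.
\item[(B2)] The pure lifts map onto $\Sp(H)[2]$. This is a theorem of A'Campo \cite{ACampo}.
\item[(B3)] Squares of Dehn twists about curves enclosing an odd number of marked points generate $\BI_n$. For $g\geq3$, Dehn twists about symmetric separating curves that bound subsurfaces of genus $1$ or $2$ generate $\SI_g$. These are the main results of \cite{BMP}; the restriction on the genus uses \cite[Proposition 1.5]{BM}.
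\end{enumerate}
Each generator of $\SI_g$ in (B3) descends to the square of a Dehn twist about the boundary of a disk containing three or five points of $W$. In particular, it is pure.

\p{Heegaard pairs}
A \emph{Lagrangian} in a unimodular symplectic lattice $H$ is a subgroup $A$ with $A=A^\perp$. It is a direct summand of half rank. A \emph{Heegaard pair} $(H,A,B)$ consists of such a lattice and two Lagrangians. Its group is $G=H/(A+B)$. If $x,y\in H$ represent torsion classes and $mx=a+b$ with $m>0$, $a\in A$, and $b\in B$, set
\begin{equation}\label{eq:link}
\lambda(x,y)=\tfrac1m\,\ai(a,y)\in\Q/\Z .
\end{equation}
The \emph{stabilization} of $(H,A,B)$ is
\[ (H\oplus\Z e\oplus\Z f,\ A\oplus\Z e,\ B\oplus\Z f), \]
where $\ai(e,f)=1$ and both vectors are orthogonal to $H$. It has the same group and the same form.

\p{Bridge spheres}
A \emph{trivial tangle} is a ball with boundary $S$ containing $g+1$ disjoint arcs with endpoints $W$ that can be simultaneously pushed onto disjoint arcs of $S$. We call the latter arcs \emph{shadows}. Trivial tangles are considered up to homeomorphism fixing $S$, and $\Mod(S,W)$ acts transitively on them.

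The double branched cover of a trivial tangle $\tau$ is a handlebody bounded by $\Sigma$. The classes of $H$ that die in this handlebody form a Lagrangian $A(\tau)$. The preimages of any $g$ of the shadows give a basis of $A(\tau)$. By (B1), the reduction $\overline{A(\tau)}$ consists of the unions of pairs in the matching of $W$ defined by $\tau$. Thus $\overline{A(\tau)}$ determines this matching.

Every link has a bridge decomposition $L=\tau_-\cup\tau_+$ into two trivial tangles. We orient $S$ as the boundary of the ball containing $\tau_-$, and call $g$ the \emph{genus} of the decomposition. Set $A=A(\tau_-)$ and $B=A(\tau_+)$. Then $H/(A+B)=G_L$, and \eqref{eq:link} computes $\lambda_L$ up to a universal sign, which we fix by convention.

Let $W_i=W\cap K_i$. The two matchings make $W_i$ into a cycle whose edges come alternately from $\tau_-$ and $\tau_+$. A subset of $W$ is a union of pairs for both matchings exactly when it is a union of these cycles. Hence
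\begin{equation}\label{eq:I}
\overline A\cap\overline B=\operatorname{span}(W_1,\dots,W_c),
\end{equation}
and the only relation among the $W_i$ is that their sum vanishes.

The mod $2$ linking number of $K_i$ with a loop in $S\setminus W$ counts the crossings of the loop with the shadows of $K_i\cap\tau_-$. Therefore
\begin{equation}\label{eq:xi}
\xi_i(x)=\langle \overline x,W_i\rangle\qquad(x\in H).
\end{equation}
Since $\overline A\cap\overline B$ is the annihilator of $\overline A+\overline B$, the $\xi_i$ satisfy the condition stated before Theorem~\ref{thm:B}. Nonsingularity of $\lambda_L$ is Poincar\'e duality.

Finally, we can add a small zigzag to $K_i$ where it crosses $S$. This adds two points to $W_i$ and stabilizes the Heegaard splitting of $M_L$, hence also the Heegaard pair.

\p{The Main Proposition}
Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:main}
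Suppose that $L$ and $L'$ have isomorphic marked linking groups. Then there are a bridge decomposition $L=\tau_-\cup\tau_+$ of genus $g\geq3$ and an element $f\in\SI_g$ such that $L'$ is isotopic to $f\tau_-\cup\tau_+$ as a numbered link.
\end{proposition}

For the opposite direction we need an invariance statement.

\begin{lemma}\label{lem:inv}
A double twist on an odd number of strands preserves the marked linking group.
\end{lemma}

\begin{proof}
Let $D$ be the twisting disk, and let $\mu$ and $\ell$ be a meridian and a preferred longitude of $C=\partial D$. The twist is surgery on $C$ with slope $\mu\pm2\ell$. As $D$ meets $L$ an odd number of times, the preimage $\widetilde C$ of $C$ is connected. It bounds the orientable surface $\widetilde D$ lying over $D$.

Let $X$ be the exterior of $\widetilde C$ in $M_L$, with meridian $\tilde\mu$ and longitude $\tilde\ell=\widetilde D\cap\partial X$. The surgery slope lifts to $\tilde\mu\pm\tilde\ell$, and filling $X$ along this slope gives the branched cover $M_{L'}$ of the twisted link. Since $\tilde\ell$ is null-homologous in $X$, both $G_L$ and $G_{L'}$ equal $H_1(X;\Z)/\langle\tilde\mu\rangle$.

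Represent a torsion class by a cycle $x$ in $X$. After adding a multiple of $\tilde\mu$, we may assume that $x\cdot\widetilde D=0$. Some positive multiple $mx$ is homologous in $X$ to a multiple of $\tilde\mu$, and intersecting with $\widetilde D$ shows that the latter multiple is zero. So $mx$ bounds in $X$. Both linking forms can therefore be computed with the same chains, and they agree.

Downstairs, the slopes $\mu$ and $\mu\pm2\ell$ agree modulo $2$. The two link complements thus have the same mod $2$ first homology, with the same basis of meridians. It follows that the markings agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, assuming Proposition~\ref{prop:main}]
Clearly (a) implies (b). By (B3), (c) implies (b), and by Lemma~\ref{lem:inv}, (b) implies (d).

Assume (d), and take $f$ from Proposition~\ref{prop:main}. By (B3), its image in $\Mod(S,W)$ is a product $T_{\partial D_1}^{\pm2}\cdots T_{\partial D_k}^{\pm2}$, where each disk $D_j\subset S$ contains three or five points of $W$. Applying the factors to $\tau_-$ one at a time changes $L$ into $L'$ by double twists on three or five strands. A double twist on three strands is also one on five strands: push a small finger of the link through the disk, twist, and retract the finger. This proves (a).

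Now delete from $S$ a small open disk missing $W$ and all the curves $\partial D_j$. In the remaining disk each $\partial D_j$ still encloses an odd number of points, because $|W|$ is even. The same product of twists therefore defines a braid in $\BI_{2g+2}$. Inserting it at the bridge sphere changes $L$ into $L'$, which proves (c).
\end{proof}

The proof of Proposition~\ref{prop:main} has a topological part and an algebraic part. Section~\ref{sec:tangles} shows that a trivial tangle is determined by its Lagrangian up to $\SI_g$. Section~\ref{sec:pairs} constructs isomorphisms of Heegaard pairs and controls them modulo $2$. Section~\ref{sec:proof} combines the two and proves Theorem~\ref{thm:B}.

\section{Trivial tangles and their Lagrangians}\label{sec:tangles}

Throughout this section $g\geq3$. The motions in the next proof are standard elements of the group studied by Hilden \cite{Hilden}.

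\begin{lemma}\label{lem:hilden}
Let $\tau$ be a trivial tangle and let $A=A(\tau)$. Every element of $\Sp(H)[2]$ that preserves $A$ is induced by a pure element of $\SMod_g$ that fixes $\tau$.
\end{lemma}

\begin{proof}
Let $\alpha_0,\dots,\alpha_g$ be shadows for $\tau$, and let $a_0,\dots,a_g$ be the classes of their oriented preimages. We use $a_1,\dots,a_g$ as a basis of $A$. For $i\geq1$ and $j\neq i$, choose an arc $\epsilon_{ij}$ from an endpoint of $\alpha_i$ to an endpoint of $\alpha_j$ whose interior misses all the shadows.

\medskip
\emph{Step 1. The action on $A$.}
Let $\Delta$ be a regular neighborhood of $\alpha_i\cup\epsilon_{ij}$. It contains three points of $W$. Up to a twist about a curve enclosing $\alpha_i$, the Dehn twist $T_{\partial\Delta}$ drags a small neighborhood of $\alpha_i$ once around the third point. The corresponding arc of $\tau$ can be kept in a small half-ball over this neighborhood and carried along without meeting the other arcs. Hence $T_{\partial\Delta}$ fixes $\tau$.

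Let $e$ be the class of the preimage of $\epsilon_{ij}$, oriented so that $\ai(a_i,e)=1$. The preimage of $\Delta$ is a torus with one boundary component and homology $\Z a_i\oplus\Z e$. The lift of $T_{\partial\Delta}$ supported there acts by $-1$ on this summand and trivially on its orthogonal complement. On $A$ it is therefore
\[ x\mapsto x-2\,\ai(x,e)\,a_i . \]
For $j=0$ this negates $a_i$ and fixes the other basis vectors. For $j\geq1$ it negates $a_i$, sends $a_j$ to $a_j\pm2a_i$, and fixes the rest.

We thus obtain all diagonal sign changes and all squares of elementary matrices. By the Euclidean algorithm, these generate the level $2$ subgroup of $\GL(A)$. It remains to realize the elements of $\Sp(H)[2]$ that fix $A$ pointwise.

\medskip
\emph{Step 2. The pointwise stabilizer of $A$.}
These elements form the additive group of symmetric $g\times g$ matrices with even entries. It is generated by the squares of the transvections on the vectors $a_i$ and on one of $a_i\pm a_j$ for each $1\leq i<j\leq g$.

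Consider the boundaries of regular neighborhoods of $\alpha_i$ and of $\alpha_i\cup\epsilon_{ij}\cup\alpha_j$. The Dehn twists about these curves have lifts inducing such squares of transvections. Each curve misses all the shadows, so it bounds a disk in the complement of the arcs of $\tau$. Its Dehn twist therefore fixes $\tau$.
\end{proof}

\begin{proposition}\label{prop:tangle}
If $\tau$ and $\tau'$ are trivial tangles with $A(\tau)=A(\tau')$, then $\tau'=f\tau$ for some $f\in\SI_g$.
\end{proposition}

\begin{proof}
Choose $f_0\in\SMod_g$ with $f_0\tau=\tau'$. The two tangles define the same matching of $W$, and $f_0$ preserves it. Every permutation preserving this matching is induced by a homeomorphism that permutes the shadows of $\tau$, and such a homeomorphism fixes $\tau$. We may therefore assume that $f_0$ is pure.

By (B1), the action of $f_0$ on $H$ lies in $\Sp(H)[2]$, and it preserves $A(\tau)$. Lemma~\ref{lem:hilden} gives an element $h$ that fixes $\tau$ and has the same action on $H$. Take $f=f_0h^{-1}$.
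\end{proof}

\section{Isomorphisms of Heegaard pairs}\label{sec:pairs}

\subsection{Setup}\label{sec:setup}

Let $(H,A,B)$ be a Heegaard pair. Choose a Lagrangian $F$ with $H=A\oplus F$, so that $\ai$ identifies $A$ with the dual of $F$. Let $R$ be the projection of $B$ to $F$, and let $R^s=F\cap(R\otimes\Q)$. Then $G=F/R$, its torsion subgroup is $R^s/R$, and $R^s$ is a direct summand of $F$.

For $r\in R$, choose $a\in A$ with $r-a\in B$ and define
\[ \beta(r,y)=\ai(a,y)\qquad(y\in R). \]
Two choices of $a$ differ by an element of $A\cap B$, which is orthogonal to $R$. Thus $\beta$ is well defined. It is symmetric because $B$ is isotropic. Extend it to a $\Q$-valued form on $R^s$. By \eqref{eq:link}, this extension reduces modulo $\Z$ to $\lambda$. Moreover,
\begin{equation}\label{eq:B}
B=\{\,r-a \mid r\in R,\ a\in A,\ \ai(a,y)=\beta(r,y)\text{ for all }y\in R\,\}.
\end{equation}
Indeed, the right side is isotropic and contains $B=B^\perp$.

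\subsection{Lifting an isomorphism of linking forms}

The following lemma is essentially contained in \cite{BJP}. We give a proof because we need to prescribe the induced map on $G$.

\begin{lemma}\label{lem:lift}
Let $(H,A,B)$ and $(H',A',B')$ be Heegaard pairs of ranks $2g$ and $2g'$, and let $\phi\colon G\to G'$ be an isomorphism preserving the linking forms. Stabilize both pairs to rank $2N$, where $N\geq g+g'$. Then $\phi$ is induced by an isomorphism of the stabilized pairs.
\end{lemma}

\begin{proof}
It suffices to treat $N=g+g'$. Identify $G'$ with $G$ using $\phi$, and write $\pi\colon F\to G$ and $\pi'\colon F'\to G$ for the projections. After stabilization they become the maps $\pi+0$ and $0+\pi'$ from $F\oplus F'$ to $G$.

Since $F'$ is free and $\pi$ is onto, the map $\pi'$ factors through $\pi$. So $\pi+0$ differs from $\pi+\pi'$ by a shear of $F\oplus F'$. The same is true of $0+\pi'$. We obtain an isomorphism over $G$ between the stabilized complements, and its inverse transpose on the first Lagrangians extends it to a symplectic isomorphism.

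We may thus assume that $H=H'$, $A=A'$, $F=F'$, and $R=R'$, and that $\phi$ is the identity of $F/R$. Let $\beta$ and $\beta'$ be the forms associated to $B$ and $B'$. They induce the same linking form, so $\beta'-\beta$ is integral on $R^s$. As $R^s$ is a summand, this difference extends to an integral symmetric form $\gamma$ on $F$.

Define $s\colon F\to A$ by $\ai(s(x),y)=\gamma(x,y)$. The map that fixes $A$ and sends $x\in F$ to $x-s(x)$ is symplectic. By \eqref{eq:B} it takes $B$ to $B'$, and it induces the identity on $F/R$.
\end{proof}

\subsection{Automorphisms modulo 2}

Now let $(H,A,B)$ come from a bridge decomposition, and set $I=\overline A\cap\overline B$. Let $\mathcal K$ be the group of symplectic automorphisms of $\overline H$ that preserve $\overline A$ and $\overline B$ and fix $I$ pointwise. We describe two kinds of elements of $\mathcal K$.

\p{Reflections}
Let $r_i$ be a permutation of $W$ that reflects the cycle $W_i$ in the midpoint of an edge and fixes all other points. It preserves both matchings and every $W_j$. By \eqref{eq:I} it defines an element of $\mathcal K$.

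\p{Eichler transformations}
For $a\in\overline A$ and $b\in\overline B$ with $\langle a,b\rangle=0$, set
\[ E_{a,b}(x)=x+\langle x,a\rangle b+\langle x,b\rangle a . \]
This map is symplectic. It changes a vector of $\overline A$ by a multiple of $a$, changes a vector of $\overline B$ by a multiple of $b$, and fixes $I$. Hence it lies in $\mathcal K$.

\begin{lemma}\label{lem:gen}
Every $\theta\in\mathcal K$ can be written as $rE$, where $r$ is a product of reflections $r_i$ and $E$ is a product of Eichler transformations.
\end{lemma}

\begin{proof}
We make three reductions.

\medskip
\emph{Step 1. Fixing a quadratic form.}
Call $U\subset W$ \emph{alternating} if it contains every second point of each cycle $W_i$. Then $|U|=g+1$. As in \cite{Mumford}, for an even subset $X\subset W$ set
\[ q_U(X)=|X\cap U|-\tfrac12|X| \pmod 2 . \]
This is unchanged when $X$ is replaced by its complement, and it satisfies
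\[ q_U(X+Y)=q_U(X)+q_U(Y)+\langle X,Y\rangle . \]
It vanishes on $\overline A$ and on $\overline B$, since each matched pair has exactly one point in $U$.

Any other quadratic form with these properties differs from $q_U$ by a linear functional vanishing on $\overline A+\overline B$. By \eqref{eq:I}, that functional is a sum of some of the $\langle\,\cdot\,,W_i\rangle$. The reflection $r_i$ replaces $U$ by its symmetric difference with $W_i$, and so adds $\langle\,\cdot\,,W_i\rangle$ to $q_U$. Thus the group generated by the reflections is transitive on these quadratic forms.

Since $\theta$ permutes the forms, there is a product of reflections $r$ such that $r^{-1}\theta$ preserves $q=q_U$. Replace $\theta$ by $r^{-1}\theta$. Each $E_{a,b}$ also preserves $q$, because $q$ vanishes on the span of $a$ and $b$ and $\langle x,E_{a,b}(x)-x\rangle=0$.

\medskip
\emph{Step 2. Fixing $\overline A$ pointwise.}
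The restriction of $\theta$ to $\overline A$ fixes $I$ pointwise. The group of all such automorphisms of $\overline A$ is
\[ \Hom(\overline A/I,I)\rtimes\GL(\overline A/I). \]
Over $\Z/2$ it is generated by the transvections $x\mapsto x+\ell(x)a$, where $a\in\overline A$ and $\ell$ is a functional vanishing on $I$ and on $a$. Every functional on $\overline A$ that vanishes on $I$ has the form $\langle\,\cdot\,,b\rangle$ with $b\in\overline B$. Each of these transvections is therefore the restriction of some $E_{a,b}$. So we may assume that $\theta$ fixes $\overline A$ pointwise and still preserves $q$.

\medskip
\emph{Step 3. The unipotent part.}
Now $\theta(x)=x+s(x)$ for a linear map $s\colon\overline H/\overline A\to\overline A$. Put $\omega(x,y)=\langle s(x),y\rangle$. We have $q(\theta x)=q(x)+\omega(x,x)$, so $\omega$ is alternating. Since $\overline A$ is dual to $\overline H/\overline A$, we may regard $\omega$ as an element of $\bigwedge^2\overline A$.

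As $\theta$ preserves $\overline B$, the form $\omega$ vanishes on the image of $\overline B$ in $\overline H/\overline A$. The annihilator of this image is $I$. Hence $\omega$ is a sum of terms $a\wedge u$ with $a\in\overline A$ and $u\in I$. The term $a\wedge u$ is the form associated to $E_{a,u}$, and composing such maps adds their forms. Therefore $\theta$ is a product of Eichler transformations.
\end{proof}

\begin{lemma}\label{lem:eichler}
If $(H,A,B)$ is a stabilization, then each $E_{a,b}$ is the reduction of an automorphism of $(H,A,B)$.
\end{lemma}

\begin{proof}
Let $e\in A$ and $f\in B$ span the added summand. Choose lifts $\tilde a=a_0+ue\in A$ and $\tilde b=b_0+vf\in B$, with $a_0$ and $b_0$ orthogonal to that summand. The integer
\[ \ai(\tilde a,\tilde b)=\ai(a_0,b_0)+uv \]
is even, and we are free to change $u$ and $v$ by even integers. If one of them is odd, set it equal to $1$ and choose the other so that $\ai(\tilde a,\tilde b)=0$. If both are even, then $uv$ can be any multiple of $4$. In all cases we can arrange that $\ai(\tilde a,\tilde b)$ is $0$ or $2$.

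If it is $0$, use the symplectic map
\[ x\mapsto x+\ai(x,\tilde a)\,\tilde b+\ai(x,\tilde b)\,\tilde a . \]
If it is $2$, use
\[ x\mapsto x+\ai(x,\tilde a)\,\tilde b-\ai(x,\tilde b)\,\tilde a . \]
The second map negates $\tilde a$ and $\tilde b$ and fixes their orthogonal complement, so it is a symplectic involution. Either map preserves $A$ and $B$ and reduces to $E_{a,b}$.
\end{proof}

\section{The proof of the Main Proposition}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\phi\colon G_L\to G_{L'}$ be an isomorphism of marked linking groups. Choose bridge decompositions $L=\tau_-\cup\tau_+$ and $L'=\tau_-'\cup\tau_+'$. By adding zigzags, we can arrange that $|W_i|=|W_i'|$ for every $i$, and that the common genus $g\geq3$ is as large as we like. We may thus assume that both Heegaard pairs are stabilizations and, by Lemma~\ref{lem:lift}, that $\phi$ is induced by an isomorphism
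\[ \Phi\colon(H,A,B)\to(H',A',B'). \]
Since $\phi$ preserves the markings, \eqref{eq:xi} shows that $\overline\Phi(W_i)=W_i'$ for each $i$.

\medskip
\emph{Step 1. Correcting $\Phi$.}
The cycles $W_i$ and $W_i'$ have the same length. So there is a bijection $W\to W'$ that respects both matchings and sends each $W_i$ to $W_i'$. Let $\Psi\colon\overline H\to\overline{H'}$ be the induced isomorphism. By \eqref{eq:I}, the map $\Psi^{-1}\overline\Phi$ lies in $\mathcal K$.

Lemmas~\ref{lem:gen} and~\ref{lem:eichler} give $\Psi^{-1}\overline\Phi=r\overline E$, where $r$ is a product of reflections and $E$ is an automorphism of $(H,A,B)$. Replace $\Phi$ by $\Phi E^{-1}$. Then $\overline\Phi=\Psi r$ is induced by a bijection $W\to W'$ that sends each $W_i$ to $W_i'$.

\medskip
\emph{Step 2. Identifying the bridge spheres.}
Realize this bijection by an orientation-preserving homeomorphism $S\to S'$. By (B1), a lift of this homeomorphism acts on homology as $\Phi$ does, up to an element of $\Sp(H)[2]$. By (B2), we can compose with a pure lift so that it induces $\Phi$ exactly.

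Use the resulting homeomorphism to identify $(S',W')$ with $(S,W)$. We now have $W_i=W_i'$ for all $i$ and $A(\tau_\pm)=A(\tau_\pm')$.

\medskip
\emph{Step 3. Comparing the tangles.}
Proposition~\ref{prop:tangle} gives $f_\pm\in\SI_g$ with $\tau_\pm'=f_\pm\tau_\pm$. Applying one mapping class to both tangles does not change their union as a link. Hence
\[ L'=f_-\tau_-\cup f_+\tau_+=(f_+^{-1}f_-)\tau_-\cup\tau_+ . \]
The elements $f_\pm$ are pure, so this identification respects the numbering of the components.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\p{Realizing the invariants}
It remains to run the construction backwards.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If a link has a bridge decomposition with $g+1$ bridges, then $G_L$ is a quotient of $H/A\cong\Z^g$. So at least $d+1$ bridges are needed. When $d=0$ we have $c=1$, and the unknot realizes the data. Assume from now on that $d\geq1$.

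We first build a Heegaard pair. Write $G=F/R$ with $F=\Z^d$. Let $A$ be the dual of $F$, and give $H=A\oplus F$ its standard symplectic form. Lift $\lambda$ to a symmetric $\Q$-valued form $\beta$ on $R^s$. Let $B$ be the intersection of $H$ with the rational Lagrangian
\[ \{\,x-a \mid x\in R\otimes\Q,\ a\in A\otimes\Q,\ \ai(a,y)=\beta(x,y)\text{ for all }y\in R\,\}. \]
Since $R^s$ is a summand of $F$, an element $x\in R^s$ lies in the projection of $B$ exactly when $\beta(x,\cdot)$ is integral on $R^s$. By nonsingularity of $\lambda$, this happens exactly when $x\in R$. It follows from Section~\ref{sec:setup} that $(H,A,B)$ has group $G$ and form $\lambda$.

The markings have the form $\xi_i=\langle\,\cdot\,,w_i\rangle$, where the vectors $w_i$ span $\overline A\cap\overline B$ subject only to $w_1+\dots+w_c=0$. In particular $c\leq d+1$. We can therefore choose a set $W$ of $2d+2$ points in a sphere, and two matchings of $W$ whose union has $c$ cycles $W_1,\dots,W_c$.

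A pair of Lagrangians in a symplectic vector space, together with a basis of their intersection, is determined up to isomorphism by the dimensions of the space and of the intersection. So there is a symplectic isomorphism $\overline H\to H_1(\Sigma;\Z/2)$ that takes $\overline A$ and $\overline B$ to the spans of the two matchings and each $w_i$ to $W_i$. Lift it to an integral symplectic isomorphism, and use this to identify $H$ with $H_1(\Sigma;\Z)$.

The stabilizer of a Lagrangian in the symplectic group is the semidirect product of a general linear group and a group of symmetric matrices, both over $\Z$ and over $\Z/2$. Reduction modulo $2$ is onto on each factor. Consequently, two Lagrangians of $H$ with the same reduction differ by an element of $\Sp(H)[2]$.

Choose trivial tangles with the two given matchings. By (B2) and the previous paragraph, we can move each of them by a pure homeomorphism so that their Lagrangians become $A$ and $B$. Their union is a link with $d+1$ bridges. By \eqref{eq:link} and \eqref{eq:xi}, it has the required marked linking group.
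\end{proof}

\begin{thebibliography}{99}

\bibitem{ACampo} N.~A'Campo, Tresses, monodromie et le groupe symplectique, \emph{Comment. Math. Helv.} 54 (1979), 318--327.

\bibitem{Arnold} V.~I.~Arnol'd, A remark on the branching of hyperelliptic integrals as functions of the parameters, \emph{Funkcional. Anal. i Prilo\v{z}en.} 2 (1968), no.~3, 1--3.

\bibitem{BBB} V.~Bharathram, J.~S.~Birman, and T.~E.~Brendle, The Burau representation of the braid group is faithful for $n=4$,  arXiv:2607.05283.

\bibitem{BH} J.~S.~Birman and H.~M.~Hilden, On isotopies of homeomorphisms of Riemann surfaces, \emph{Ann. of Math.} 97 (1973), 424--439.

\bibitem{BJP} J.~S.~Birman, D.~Johnson, and A.~Putman, Symplectic Heegaard splittings and linked abelian groups, in \emph{Groups of Diffeomorphisms}, Adv. Stud. Pure Math. 52, 2008, 135--220.

\bibitem{BM} T.~Brendle and D.~Margalit, Point pushing, homology, and the hyperelliptic involution, \emph{Michigan Math. J.} 62 (2013), 451--473.

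\bibitem{BMP} T.~Brendle, D.~Margalit, and A.~Putman, Generators for the hyperelliptic Torelli group and the kernel of the Burau representation at $t=-1$, \emph{Invent. Math.} 200 (2015), 263--310.

\bibitem{DP} M.~K.~D\k{a}bkowski and J.~H.~Przytycki, Burnside obstructions to the Montesinos--Nakanishi $3$-move conjecture, \emph{Geom. Topol.} 6 (2002), 355--360.

\bibitem{Fox} R.~H.~Fox, Congruence classes of knots, \emph{Osaka Math. J.} 10 (1958), 37--41.

\bibitem{Hilden} H.~M.~Hilden, Generators for two groups related to the braid group, \emph{Pacific J. Math.} 59 (1975), 475--486.

\bibitem{LW} M.~Luo and T.~Watanabe, Finite generation of the abelianization of the hyperelliptic Torelli group, arXiv:2612.49385.

\bibitem{Matveev} S.~V.~Matveev, Generalized surgeries of three-dimensional manifolds and representations of homology spheres, \emph{Mat. Zametki} 42 (1987), 268--278.

\bibitem{Mumford} D.~Mumford, \emph{Tata Lectures on Theta II}, Progr. Math. 43, Birkh\"auser, 1984.

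\bibitem{NS} S.~Naik and T.~Stanford, A move on diagrams that generates $S$-equivalence of knots, \emph{J. Knot Theory Ramifications} 12 (2003), 717--724.

\end{thebibliography}

\end{document}
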